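\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}_{\operatorname{id}}^+}
\newcommand{\cM}{\mathcal{M}_{\operatorname{id}}^+}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

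\noindent{\Large\bf A short proof of the categorical McMullen theorem}\\

{\small
\begin{quote}
Elias, Miyata, Proudfoot, and Vecchi attach a chain complex to each decomposition of a polyhedron, and they prove that this construction commutes with maximizing a linear functional, up to shift and homotopy. We give a short proof of their theorem by showing that the two complexes in question are resolutions of the same object. We then deduce their Hopf ideal and convolution theorems for matroids.
\end{quote}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
Let $\psi$ be a linear functional on a finite dimensional real vector space $\bV$. For a polyhedron $P\subset\bV$, put
$$P_\psi := \{x\in P\mid \psi(x)\geq\psi(y)\text{ for all }y\in P\},$$
which is empty exactly when $\psi$ is not bounded above on $P$. A theorem of McMullen \cite[Theorem 4.6]{McM} says that a linear relation among indicator functions of polyhedra remains true when each $P$ is replaced by $P_\psi$. The basic relations are the inclusion--exclusion formulas that come from decompositions. Elias, Miyata, Proudfoot, and Vecchi \cite{EMPV} lift the formula for a decomposition $\cQ$ to a chain complex $C_\bullet(\cQ)$, and they lift the operation $P\mapsto P_\psi$ to a functor $\Delta_\psi$.

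\begin{example}\label{rectangle}
Let $P=[0,2]\times[0,1]$, and join the point $v=(1,1)$ to the corners $(0,0)$ and $(2,0)$ by segments $G_1$ and $G_2$. This cuts $P$ into triangles $T_1,T_2,T_3$, numbered from left to right, and the associated complex is
$$P\longrightarrow T_1\oplus T_2\oplus T_3\longrightarrow G_1\oplus G_2.$$
Let $\psi$ be the second coordinate, and let $A$ and $B$ be the left and right halves of the top edge $P_\psi$. Applying $\Delta_\psi$ gives
$$P_\psi\longrightarrow A\oplus v\oplus B\longrightarrow v\oplus v.$$
After cancelling two copies of $v$, we are left with $P_\psi\to A\oplus B\to v$, the complex of the induced decomposition of the top edge.
\end{example}

The central theorem of \cite{EMPV}, numbered 6.3 there and stated below as Theorem \ref{main}, says that such a cancellation always takes place. It is the source of their Hopf ideal theorem and their convolution theorem, which categorify results of Ardila and Sanchez \cite[Theorems A and C]{AS}. These in turn yield exact sequences that lift the valuative relations for the Chow, augmented Chow, Kazhdan--Lusztig, and $Z$-polynomials of matroids.

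The original proof, which is the only one that we know of, computes the minimal complex of $\Delta_\psi C_\bullet(\cQ)$. Its terms are found by a case analysis of bounded complexes in slices of local fans, and a relative version of this analysis shows that the expected entries of its differential are nonzero \cite[Lemmas 3.4 and 6.7--6.10]{EMPV}. A rigidity argument then rescales those entries to the correct signs \cite[Lemmas 3.3 and 4.7]{EMPV}.

Our proof never determines what cancels. It has two steps.
\begin{itemize}
\item A point $x$ lies in $Q_\psi$ if and only if $Q$ meets a small open box around $x$ but misses the part of that box where $\psi>\psi(x)$. Both sets are convex. It follows that the summands of $\Delta_\psi C_\bullet(\cQ)$ containing $x$ span the kernel of a surjection between two exact complexes of vector spaces (Proposition \ref{pointwise}).
\item Exactness at every point $x$ says that $\Delta_\psi C_\bullet(\cQ)$ is a resolution of $P_\psi$ by faces of $\cQ$. So is the complex of the induced decomposition of $P_\psi$, and any two such resolutions are homotopy equivalent (Lemma \ref{comparison}).
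\end{itemize}
The only topological input is the cellular homology of a ball relative to its boundary, and unbounded polyhedra need no separate treatment. In Section \ref{sec:convolution} we derive the Hopf ideal and convolution theorems as well. We take definitions from \cite{EMPV}, but we assume none of its results.

The ingredients have precedents. Lemma \ref{comparison} is the classical comparison theorem for injective resolutions \cite[Theorem 2.3.7]{Wei}, and its use here is suggested by the fact that constant sheaves on closed cells are injective cellular sheaves \cite{She,Cur,BD}. Lemma \ref{convex} is essentially the argument that \cite[Proposition 5.3]{EMPV} applies to Orlik--Solomon algebras; its numerical version is in \cite[Section 4]{AFR}. Altmann, Flatt, and Hille \cite[Section 3]{AFH} and Sanchez \cite[Theorem B]{San} test complexes of polyhedra one point at a time in their work on toric line bundles. Comparing a neighborhood of a point with the part on one side of a level set is a basic device of Morse theory. It underlies Banchoff's index \cite{Ban}, which Schneider treats as a valuation \cite{Sch}, and the definition of microsupport \cite[Section 5.1]{KS}. Our contribution is to observe that these tools together prove the theorem.

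\section{Additive homological algebra}
This section fixes conventions and proves the one algebraic lemma that we need.

\subsection{Basics}
Let $\cA$ be an additive category, and let $\Ch_b(\cA)$ be its category of bounded chain complexes. Differentials lower degree, and $C[j]_k=C_{k+j}$. We call a complex {\bf contractible} if it is homotopy equivalent to zero (see also Remark \ref{split}).

As in \cite{EMPV}, a {\bf localizing} subcategory of $\Ch_b(\cA)$ is a nonempty full subcategory that is stable under shifts, cones, summands, and homotopy equivalence. The contractible complexes are an example. The preimage of a localizing subcategory under an additive functor is localizing. Hence, to show that an additive functor carries one localizing subcategory into another, it is enough to check generators.

\subsection{Comparing resolutions}
The following form of the comparison theorem has the usual proof, which we include.

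\begin{lemma}\label{comparison}
Let $C_\bullet,D_\bullet\in\Ch_b(\cA)$ vanish in degrees greater than $n$, with $C_n=D_n$. Suppose that $\Hom(C_\bullet,X)$ and $\Hom(D_\bullet,X)$ are exact for every $X\in\{C_k,D_k\mid k<n\}$. Then $C_\bullet$ and $D_\bullet$ are homotopy equivalent.
\end{lemma}

\begin{proof}
Exactness of $\Hom(C_\bullet,X)$ means that any $u\colon C_k\to X$ with $u\pa=0$ factors through $\pa\colon C_k\to C_{k-1}$. We build a chain map $f\colon C_\bullet\to D_\bullet$ by descending induction, starting from $f_n=\id$. If $k\leq n$ and $f_k\pa=\pa f_{k+1}$, then $(\pa f_k)\pa=0$, so $\pa f_k=f_{k-1}\pa$ for some $f_{k-1}$. By symmetry, there is also a chain map $g\colon D_\bullet\to C_\bullet$ with $g_n=\id$.

Put $p:=\id-gf$. We seek maps $h_k\colon C_k\to C_{k+1}$ with $p_k=\pa h_k+h_{k-1}\pa$. Since $p_n=0$, setting $h_k=0$ for $k\geq n-1$ solves this equation in degrees $k\geq n$. If $k<n$ and the equation holds in degree $k+1$, then
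$$(p_k-\pa h_k)\pa=\pa(p_{k+1}-h_k\pa)=\pa\pa h_{k+1}=0,$$
so $p_k-\pa h_k=h_{k-1}\pa$ for some $h_{k-1}$. Thus $gf$ is homotopic to the identity, and by symmetry so is $fg$.
\end{proof}

\section{Decompositions}
We now recall the complex of a decomposition, and we show that it becomes exact when it is restricted to an open polytope.

\subsection{The complex of a decomposition}\label{sec:complex}
A {\bf polyhedron} is a nonempty intersection of finitely many closed half-spaces in $\bV$, and $\mathring Q$ denotes the relative interior of a polyhedron $Q$. The objects of the additive category $\cP(\bV)$ are finite formal direct sums of polyhedra. The $\Q$-vector space $\Hom(Q,R)$ has one basis element $\iota_{Q,R}$ if $R\subset Q$ and is zero otherwise, and $\iota_{R,S}\circ\iota_{Q,R}=\iota_{Q,S}$. We let the empty set stand for the zero object.

A {\bf decomposition} of a polyhedron $P$ is a finite set $\cQ$ of polyhedra with union $P$, closed under passing to nonempty faces, in which any two members intersect in a common (possibly empty) face. Its members are its {\bf faces}, and those not contained in the relative boundary of $P$ are {\bf internal}. The relative interiors of the faces partition $P$, and those of the internal faces partition $\mathring P$. If $F,Q\in\cQ$ and $x\in\mathring F$, then
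\begin{equation}\label{carrier}
F\subset Q\iff x\in Q,
\end{equation}
because $F\cap Q$ is a face of $F$.

Let $d=\dim P$, and choose orientations of $P$ and of all faces of $\cQ$. The complex $C_\bullet(\cQ)$ has $P$ in degree $d+1$, the direct sum of the internal faces of dimension $k$ in each degree $k\leq d$, and no other terms. Its differential has an entry $\pm\iota_{P,Q}$ for each face $Q$ of dimension $d$, where the sign compares the two orientations. It also has an entry $\pm\iota_{Q,R}$ whenever $Q$ and $R$ are internal and $R$ is a facet of $Q$, where the sign is the cellular incidence number (outward normal first). Reversing an orientation amounts to rescaling a summand by $-1$, so all choices give isomorphic complexes, and we leave them out of the notation. These complexes generate a localizing subcategory $\cI(\bV)\subset\Ch_b(\cP(\bV))$.

\begin{remark}\label{split}
In \cite{EMPV}, contractible complexes are also described as direct sums of two-term complexes $\id\colon X\to X$. The two descriptions agree in $\cP(\bV)$. Indeed, suppose that $\id=\pa h+h\pa$ on a nonzero complex. A composite $Q\to R\to Q$ vanishes unless $R=Q$, so some entry of $\pa$ is a nonzero multiple of $\id_Q$ for some $Q$. Row and column operations split off a summand $\id\colon Q\to Q$, and we repeat with the complement.
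\end{remark}

\subsection{Restricting to an open polytope}
Any subset $S\subset\bV$ determines a linear functor $\tau_S$ from $\cP(\bV)$ to $\Q$-vector spaces, with
$$\tau_S(Q):=\begin{cases}\Q&\text{if $Q$ meets $S$}\\ 0&\text{otherwise.}\end{cases}$$
The map $\tau_S(\iota_{Q,R})$ is the identity if $R$ meets $S$, and zero if not. We abbreviate $\tau_{\{x\}}$ to $\tau_x$. For $S'\subset S$, there is a surjective natural transformation $\tau_S\to\tau_{S'}$, given by the identity on the polyhedra that meet $S'$.

By an {\bf open polytope} we mean a bounded, possibly empty, intersection of finitely many open half-spaces in $\bV$.

\begin{lemma}\label{convex}
If $\cQ$ is a decomposition of $P$ and $U$ is an open polytope, then $\tau_UC_\bullet(\cQ)$ is exact.
\end{lemma}

\begin{proof}
If $U$ misses $P$, then the complex is zero. Otherwise, $P':=P\cap\overline U$ is a polytope of dimension $d=\dim P$ with relative interior $\mathring P\cap U$. Intersecting the faces of $\cQ$ with the faces of the polytope $\overline U$ decomposes $P'$ into polytopes, and so makes it a regular CW complex. The open cells outside of $\pa P'$ are the nonempty sets $\mathring Q\cap U$ with $Q$ internal.

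Since $U$ is open, $\mathring Q\cap U$ is nonempty exactly when $Q$ meets $U$, and these cells inherit their dimensions, orientations, and incidence numbers from $\cQ$. The part of $\tau_UC_\bullet(\cQ)$ in degrees at most $d$ is therefore the cellular chain complex of $(P',\pa P')$. As $P'$ is a $d$-ball, the homology of this pair is one dimensional, spanned by the sum of the $d$-cells, each oriented like $P$. That sum is the image of the generator $1\in\tau_U(P)$ in degree $d+1$.
\end{proof}

\section{Maximizing a linear functional}
This section contains the main theorem and its proof. Throughout, $\psi$ is a linear functional on $\bV$ and $\cQ$ is a decomposition of a polyhedron $P\subset\bV$.

\subsection{The statement}
The linear functor $\Delta_\psi\colon\cP(\bV)\to\cP(\bV)$ sends $Q$ to $Q_\psi$. It sends $\iota_{Q,R}$ to $\iota_{Q_\psi,R_\psi}$ if the suprema of $\psi$ on $Q$ and $R$ are finite and equal, and to zero otherwise. Its values lie in the full subcategory $\cP(\bV)_\psi$ of sums of polyhedra on which $\psi$ is constant. The complexes of decompositions of such polyhedra generate a localizing subcategory $\cI_\psi(\bV)$ of $\Ch_b(\cP(\bV)_\psi)$, which is contained in $\cI(\bV)$.

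If $Q\in\cQ$ meets $P_\psi$, then $Q\cap P_\psi=Q_\psi\in\cQ$. Hence $P_\psi$ is a union of faces of $\cQ$, and when it is nonempty it has the decomposition $\cQ_\psi:=\{Q\in\cQ\mid Q\subset P_\psi\}$.

\begin{theorem}[{\cite[Theorem 6.3]{EMPV}}]\label{main}
The following hold for all choices of orientations.
\begin{itemize}
\item If $\psi$ is not bounded above on $P$, then $\Delta_\psi C_\bullet(\cQ)$ is contractible.
\item If $\psi$ is bounded above on $P$, then $\Delta_\psi C_\bullet(\cQ)$ is homotopy equivalent to the shifted complex $C_\bullet(\cQ_\psi)[\dim P_\psi-\dim P]$.
\end{itemize}
In particular, $\Delta_\psi$ carries $\cI(\bV)$ into $\cI_\psi(\bV)$.
\end{theorem}

\subsection{Geometry}
The geometric content of the theorem is that a local maximum of $\psi$ on a convex set is a global maximum.

\begin{proposition}\label{pointwise}
For every $x\in\bV$, the complex $\tau_x\Delta_\psi C_\bullet(\cQ)$ is exact.
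\end{proposition}

\begin{proof}
Choose an open polytope $U$ containing $x$ that misses each of the finitely many members of $\cQ\cup\{P\}$ not containing $x$. Then
$$U^+:=\{y\in U\mid\psi(y)>\psi(x)\}$$
is also an open polytope. A polyhedron $Q\in\cQ\cup\{P\}$ meets $U$ if and only if $x\in Q$. In that case it meets $U^+$ if and only if $\psi(y)>\psi(x)$ for some $y\in Q$, since the segment from $x$ to such a point $y$ lies in $Q$ and enters $U^+$. Hence
$$x\in Q_\psi\iff\text{$Q$ meets $U$ but not $U^+$.}$$
If $R\subset Q$ both satisfy this condition, then $\psi$ has maximum $\psi(x)$ on both, so $\tau_x\Delta_\psi(\iota_{Q,R})$ is the identity, as is $\tau_U(\iota_{Q,R})$. We therefore have a short exact sequence of complexes
\begin{equation}\label{ses}
0\longrightarrow\tau_x\Delta_\psi C_\bullet(\cQ)\longrightarrow\tau_UC_\bullet(\cQ)\longrightarrow\tau_{U^+}C_\bullet(\cQ)\longrightarrow0.
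\end{equation}
The second and third complexes are exact by Lemma \ref{convex}, so the first is exact too.
\end{proof}

\begin{example}
Take the decomposition of Example \ref{rectangle}, now with $\psi$ equal to the first coordinate, and let $x=v$. All six summands meet $U$, and all but $T_1$ and $G_1$ meet $U^+$. The three complexes in Equation \eqref{ses} are $0\to\Q\to\Q$, then $\Q\to\Q^3\to\Q^2$, and finally $\Q\to\Q^2\to\Q$.
\end{example}

\subsection{Algebra}
It remains to recognize Proposition \ref{pointwise} as the hypothesis of Lemma \ref{comparison}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $n:=\dim P+1$ and $C_\bullet:=\Delta_\psi C_\bullet(\cQ)$. Let $D_\bullet$ be $C_\bullet(\cQ_\psi)[\dim P_\psi-\dim P]$ if $P_\psi$ is nonempty, and zero otherwise. Both complexes vanish above degree $n$, equal $P_\psi$ in degree $n$, and consist of direct sums of faces of $\cQ$ in lower degrees. By Lemma \ref{comparison}, it suffices to show that $\Hom(C_\bullet,F)$ and $\Hom(D_\bullet,F)$ are exact for every $F\in\cQ$.

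Choose $x\in\mathring F$. The functor $\tau_x$ gives a map
$$\Hom(Z,F)\longrightarrow\Hom(\tau_xZ,\tau_xF)=(\tau_xZ)^*$$
that is natural in $Z$. If the polyhedron $Z$ is a union of faces of $\cQ$, then Equation \eqref{carrier} shows that $F\subset Z$ if and only if $x\in Z$, so this map is an isomorphism. Every polyhedron appearing in $C_\bullet$ or $D_\bullet$ is such a union, hence
$$\Hom(C_\bullet,F)\cong(\tau_xC_\bullet)^*\qquad\text{and}\qquad\Hom(D_\bullet,F)\cong(\tau_xD_\bullet)^*.$$
The first complex is exact by Proposition \ref{pointwise}. The second is either zero or exact by the same proposition applied to $\cQ_\psi$, since $\Delta_\psi C_\bullet(\cQ_\psi)=C_\bullet(\cQ_\psi)$. This proves both bulleted statements, and they show that $\Delta_\psi$ takes every generator of $\cI(\bV)$ into $\cI_\psi(\bV)$.
\end{proof}

\section{Convolution}\label{sec:convolution}
We finish by deducing the two main consequences of Theorem \ref{main} for matroids. The outline is that of \cite[Section 7]{EMPV}, with the octahedral axiom taking the place of the auxiliary complex built in \cite[Lemma 7.5]{EMPV}.

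\subsection{Products}
We identify a matroid on a finite set $E$ with its base polytope, the convex hull in $\R^E$ of the indicator vectors of its bases. Direct sums of these polytopes form a full subcategory $\cM(E)\subset\cP(\R^E)$. A {\bf matroid decomposition} is a decomposition of a matroid whose faces are all matroids, and the complexes of matroid decompositions generate a localizing subcategory $\cI(E)\subset\Ch_b(\cM(E))$.

Suppose that $E=E_1\sqcup E_2$. The category $\cM(E_1)\boxtimes\cM(E_2)$ consists of formal direct sums of symbols $M_1\boxtimes M_2$, with morphism spaces given by tensor products. The {\bf product functor}
$$m\colon\cM(E_1)\boxtimes\cM(E_2)\to\cM(E),\qquad M_1\boxtimes M_2\mapsto M_1\times M_2,$$
is fully faithful. From now on, let $\psi$ be the sum of the coordinates indexed by $E_1$. The bases of a matroid $M$ that meet $E_1$ in as many elements as possible are the unions of a basis of the restriction $M^{E_1}$ with a basis of the contraction $M_{E_1}$. In other words,
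\begin{equation}\label{break}
M_\psi=M^{E_1}\times M_{E_1}.
\end{equation}
This allows us to define the {\bf coproduct functor} $\Delta:=m^{-1}\circ\Delta_\psi$ on $\cM(E)$.

For matroids, the next lemma is \cite[Corollary 4.8]{LRS}. We give a direct proof.

\begin{lemma}\label{product}
Let $\cQ$ be a decomposition of $P_1\times P_2$ in which every face is a product $Q_1\times Q_2$ with $Q_i\subset P_i$. Then there are decompositions $\cQ^i$ of $P_i$ such that $\cQ=\cQ^1\times\cQ^2:=\{Q_1\times Q_2\mid Q_i\in\cQ^i\}$.
\end{lemma}

\begin{proof}
For $y\in P_2$, let $\cQ(y)$ be the set of first factors of those faces $Q_1\times Q_2$ with $y\in\mathring Q_2$. The relative interiors of its members partition $P_1$. If $y'$ is close enough to $y$, then every second factor that contains $y'$ also contains $y$, and so has a face with $y$ in its relative interior. Thus $\cQ(y')\subset\cQ(y)$, and equality holds because both give partitions of $P_1$. As $P_2$ is connected, $\cQ^1:=\cQ(y)$ does not depend on $y$.

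Define $\cQ^2$ symmetrically. Then $\cQ\subset\cQ^1\times\cQ^2$, and equality holds because both give partitions of $P_1\times P_2$. Faces and intersections of products are computed one factor at a time, so each $\cQ^i$ is a decomposition.
\end{proof}

\subsection{Hopf ideals}
Let $\cJ$ be the localizing subcategory of $\Ch_b(\cM(E_1)\boxtimes\cM(E_2))$ generated by $\cI(E_1)\boxtimes\cM(E_2)$ and $\cM(E_1)\boxtimes\cI(E_2)$.

\begin{theorem}[{\cite[Theorem 7.3]{EMPV}}]\label{hopf}
We have $m(\cJ)\subset\cI(E)$ and $\Delta(\cI(E))\subset\cJ$.
\end{theorem}

\begin{proof}
For $i=1,2$, let $\cN^i$ be a matroid decomposition of a matroid $M_i$ on $E_i$, and let $d_i=\dim M_i$. Write $B^i_\bullet$ for the part of $C_\bullet(\cN^i)$ in degrees at most $d_i$. The top differential is a chain map $\alpha_i\colon M_i[-d_i]\to B^i_\bullet$ whose cone is $C_\bullet(\cN^i)$. The internal faces of $\cN^1\times\cN^2$ are the products of internal faces, so with product orientations we have
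\begin{equation}\label{cone}
C_\bullet(\cN^1\times\cN^2)\cong m\big(\Cone(\alpha_1\boxtimes\alpha_2)\big).
\end{equation}
If $\cN^2$ is the set of all nonempty faces of $M_2$, then $\alpha_2$ is an isomorphism, and Equation \eqref{cone} shows that $m(C_\bullet(\cN^1)\boxtimes M_2)\in\cI(E)$. This and the symmetric statement give $m(\cJ)\subset\cI(E)$.

In general, $\alpha_1\boxtimes\alpha_2=(\id\boxtimes\,\alpha_2)\circ(\alpha_1\boxtimes\id)$. The two factors have cones isomorphic to
$$B^1_\bullet\boxtimes C_\bullet(\cN^2)\qquad\text{and}\qquad C_\bullet(\cN^1)\boxtimes M_2[-d_2].$$
Both lie in $\cJ$, the first being an iterated cone of shifts of the complexes $B^1_k\boxtimes C_\bullet(\cN^2)$. By the octahedral axiom, these two cones and $\Cone(\alpha_1\boxtimes\alpha_2)$ form a distinguished triangle in the homotopy category. Hence $\Cone(\alpha_1\boxtimes\alpha_2)\in\cJ$.

Now let $\cN$ be any matroid decomposition on $E$. Each $N\in\cN_\psi$ equals $N_\psi$, so it is a product of matroids by Equation \eqref{break}. Lemma \ref{product} gives $\cN_\psi=\cN^1\times\cN^2$ for some matroid decompositions $\cN^i$. By Theorem \ref{main} and Equation \eqref{cone}, $\Delta C_\bullet(\cN)$ is homotopy equivalent to a shift of $\Cone(\alpha_1\boxtimes\alpha_2)$, and therefore lies in $\cJ$.
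\end{proof}

\subsection{Valuative functors}
Let $\cA$ be a $\Q$-linear additive category with a bilinear monoidal product $\otimes$. A linear functor $\cM(E)\to\cA$ is {\bf valuative} if it makes the complex of every matroid decomposition contractible, or equivalently every object of $\cI(E)$. Given linear functors $\Phi\colon\cM(E_1)\to\cA$ and $\Psi\colon\cM(E_2)\to\cA$, let $\Phi\boxtimes\Psi$ be the functor $X\boxtimes Y\mapsto\Phi(X)\otimes\Psi(Y)$. Their {\bf convolution} is $\Phi*\Psi:=(\Phi\boxtimes\Psi)\circ\Delta$, which takes $M$ to $\Phi(M^{E_1})\otimes\Psi(M_{E_1})$.

\begin{corollary}[{\cite[Corollary 7.7]{EMPV}}]
The convolution of two valuative functors is valuative.
\end{corollary}

\begin{proof}
A contractible complex stays contractible after tensoring with an object. If $\Phi$ and $\Psi$ are valuative, it follows that $\Phi\boxtimes\Psi$ takes the generators of $\cJ$, and hence all of $\cJ$, to contractible complexes. By Theorem \ref{hopf}, this includes $\Delta(\cI(E))$.
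\end{proof}

\begin{thebibliography}{EMPV}
\small

\bibitem[AFH]{AFH} K.~Altmann, A.~Flatt, and L.~Hille, \emph{Extensions of toric line bundles}, arXiv:2012.04590.

\bibitem[AFR]{AFR} F.~Ardila, A.~Fink, and F.~Rinc\'on, \emph{Valuations for matroid polytope subdivisions}, Canad. J. Math. \textbf{62} (2010), 1228--1245.

\bibitem[AS]{AS} F.~Ardila and M.~Sanchez, \emph{Valuations and the Hopf monoid of generalized permutahedra}, arXiv:2010.11178.

\bibitem[Ban]{Ban} T.~Banchoff, \emph{Critical points and curvature for embedded polyhedra}, J. Differential Geom. \textbf{1} (1967), 245--256.

\bibitem[BD]{BD} A.~Brown and O.~Draganov, \emph{Discrete microlocal Morse theory}, arXiv:2209.14993.

\bibitem[Cur]{Cur} J.~Curry, \emph{Sheaves, cosheaves and applications}, Ph.D. thesis, University of Pennsylvania, 2014.

\bibitem[EMPV]{EMPV} B.~Elias, D.~Miyata, N.~Proudfoot, and L.~Vecchi, \emph{Categorical valuative invariants of polyhedra and matroids}, arXiv:2401.06869.

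\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss., vol.~292, Springer, 1990.

\bibitem[LRS]{LRS} L.~L\'opez de Medrano, F.~Rinc\'on, and K.~Shaw, \emph{Chern--Schwartz--MacPherson cycles of matroids}, arXiv:1707.07303.

\bibitem[McM]{McM} P.~McMullen, \emph{Valuations on lattice polytopes}, Adv. Math. \textbf{220} (2009), 303--323.

\bibitem[San]{San} M.~Sanchez, \emph{Derived categories of permutahedral and stellahedral varieties}, arXiv:2311.04203.

\bibitem[Sch]{Sch} R.~Schneider, \emph{Polyhedral Gauss--Bonnet theorems and valuations}, arXiv:1708.05213.

\bibitem[She]{She} A.~Shepard, \emph{A cellular description of the derived category of a stratified space}, Ph.D. thesis, Brown University, 1985.

\bibitem[Wei]{Wei} C.~Weibel, \emph{An introduction to homological algebra}, Cambridge Stud. Adv. Math., vol.~38, Cambridge University Press, 1994.

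\end{thebibliography}

\end{document}
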